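\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Hypothesis}[Thm]{Hypothesis}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem*{MainDef}{Definition}
\newtheorem*{RkIntro}{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
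\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\HE}{(\mathrm{E})}
\newcommand{\HEnc}{(\mathrm{E}_{\mathrm{nc}})}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}
\title[Arithmetic resolution from equivariant resolution]{Resolution of arithmetic schemes from equivariant resolution in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that resolution of singularities for schemes of finite type over $\IZ$, in all dimensions and residue characteristics, follows from a statement about varieties over the fields $\IF_p$: that a variety on which a split solvable group acts with a dense orbit has an equivariant resolution. That resolution need not be functorial, nor a sequence of blowing ups with regular centers. The same hypothesis over a perfect field $k$ gives regular models over every discrete valuation ring with residue field $k$. The hypothesis itself is not proved here.
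\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a reduced separated scheme of finite type over $\IZ$. A \emph{resolution} of $X$ is a proper birational morphism $X'\to X$ with $X'$ regular. Its existence is the arithmetic case of a problem of Grothendieck (\cite{EGA} IV, 7.9). Hironaka's theorem \cite{Hi} gives a resolution over some $\IZ[1/n]$, so the problem concerns finitely many fibers.

It was solved in dimension two by Lipman \cite{Li}, in a canonical form by Cossart, Jannsen and Saito \cite{CJS}, and in dimension three by Cossart and Piltant \cite{CPmixed}. The last two works rely on Hironaka's characteristic polyhedron, which is defined in any regular local ring. With a view to higher dimensions, Cossart and Schober \cite{CS} show that it can often be computed in the ring itself. From dimension four on, the general substitutes for resolution are the alterations of de Jong \cite{dJ} and their refinements, see \cite{Te2}.

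For varieties over perfect fields, Perry and Schreieder \cite{PS} have recently sketched a proof of resolution when the characteristic is large compared with the dimension. They also report (\cite{PS} Remark~2) an anonymous formalized proof in every positive characteristic. In dimension three, the passage from fields \cite{CP} to arithmetic schemes \cite{CPmixed} required the whole local analysis to be done again.

The \emph{aim of this article} is to show that, in any dimension, the arithmetic case needs no local analysis of its own, provided that resolution in characteristic $p$ respects certain group actions.

\smallskip

Let us make this precise. A smooth affine group over a field is \emph{split solvable} if it is a successive extension of copies of $\Ga$ and $\Gm$.

\begin{MainDef}[$\mathbf E$]
Let $k$ be a perfect field of characteristic $p>0$. We say that \emph{hypothesis $\HE$ holds for $k$} if the following is true. Let $G$ be a split solvable $k$-group acting on an integral quasi-projective $k$-scheme $Z$, such that some rational point has a dense open orbit. Then there is a projective birational equivariant morphism $Y\to Z$ from a smooth $G$-variety $Y$.

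We say that \emph{$\HEnc$ holds} if, in addition, $Y$ can be chosen so that the complement of its dense orbit is a simple normal crossing divisor.
\end{MainDef}

Any projective resolution that is functorial for smooth morphisms is equivariant (see \cite{Ko}, Chapter 3). Hypothesis $\HE$ asks for less. It concerns only varieties with a dense orbit, one at a time, and it prescribes nothing about how $Y$ is built.

\begin{MainThm}\label{Main:Z}
Suppose that $\HE$ holds for $\IF_p$, for every prime $p$. Then every reduced separated scheme $X$ of finite type over $\IZ$ has a resolution. If $X$ is quasi-projective, the resolution can be chosen projective and an isomorphism over the regular locus of $X_\IQ$.
\end{MainThm}

The main point is the following result at a single prime.

\begin{MainThm}\label{Main:DVR}
Let $\Lambda$ be a discrete valuation ring with uniformizer $\varpi$ and perfect residue field $k$ of characteristic $p>0$. Let $X$ be an integral, flat, quasi-projective $\Lambda$-scheme with smooth generic fiber.

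Suppose that $\HE$ holds for $k$. Then there is an ideal of $\cO_X$, containing a power of $\varpi$, whose blowing up $X'$ is regular.
\end{MainThm}

\begin{MainThm}\label{Main:snc}
In the situation of Theorem~\ref{Main:DVR}, suppose that $\HEnc$ holds for $k$. Then $X'$ can be chosen so that its reduced special fiber is a simple normal crossing divisor.
\end{MainThm}

\begin{RkIntro}
These theorems are implications. We do not prove $\HE$, and so we do not settle resolution over $\IZ$ outright. We do not know whether the constructions announced in \cite{PS} can be made equivariant, and we do not use them.
\end{RkIntro}

Here is the idea. If $\varpi=\tau^8u$ on a regular scheme $S$, with $u$ a unit, then $S$ locally agrees modulo $\tau^8$ with a smooth $k$-variety. In general a modification of this variety does not determine one of $S$ (Example~\ref{Ex:deep}). It does so if the vector fields divisible by $\tau^2$ lift to it. We realize all these local varieties as slices of one variety with a dense orbit, in such a way that equivariance gives this lifting property. This principalizes ideals that contain $\tau$. Since the exponents $2$ and $8$ are absolute, the step can be repeated until any ideal containing a power of $\varpi$ is principal.

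Comparing characteristics through truncations goes back to Krasner and Deligne \cite{De}, and underlies Scholze's tilting \cite{Sch}. The closest earlier transfer of resolution that we know of in the literature is Temkin's passage from varieties to quasi-excellent schemes in characteristic zero \cite{Te1}, which rests on Elkik's work \cite{El}. We also use N\'eron's dilatations (\cite{BLR} 3.2), the root construction \cite{Ca}, and Kirwan's device of blowing up fixed loci before taking a quotient \cite{Ki}.

\smallskip

We proceed as follows. Section~\ref{sec:prelim} collects facts on equivariant blowing ups. In section~\ref{sec:red} we reduce Theorem~\ref{Main:DVR} to the case of an ideal containing $\tau$ (Claim~\ref{Claim}). To prove the claim, we pass to characteristic $p$ in section~\ref{sec:I}, lift the resolution to a formal scheme in section~\ref{sec:II}, and recover an ideal from it in section~\ref{sec:III}. The last section contains the proofs of Theorems~\ref{Main:Z} and~\ref{Main:snc} and an example.

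\section{Equivariant Blowing Ups}\label{sec:prelim}

Let $\Lambda,\varpi,k$ be as in Theorem~\ref{Main:DVR}. Let $G$ be a smooth affine $\Lambda$-group whose special fiber $G_k$ is split solvable.

\begin{Def}
A \emph{$G$-scheme} is a flat $\Lambda$-scheme $S$ of finite type with an action of $G$ and a $G$-linearized ample invertible sheaf. An ideal of $\cO_S$ is \emph{stable} if it defines a $G$-stable subscheme, and \emph{vertical} if it contains a power of $\varpi$. An ideal $\fb$ \emph{resolves} an ideal $\fa$ if $\fb$ is stable and vertical, $\Bl_\fb S$ is regular, and $\fa$ becomes invertible on it.
\end{Def}

Blowing ups and scheme-theoretic images commute with flat base change. Hence the blowing up of a stable ideal is again a $G$-scheme, and the scheme-theoretic image of an equivariant morphism is stable.

\begin{Lem}\label{Lem:compose}
A composition of blowing ups of stable vertical ideals is the blowing up of a stable vertical ideal.
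\end{Lem}

\begin{proof}
This is the usual argument (\cite{RG} 5.1.4). Let $f:S'\to S$ be the blowing up of $\fb$, and let $\fc$ be stable and vertical on $S'$. For $n\gg0$ we have $f_*(\fb^n\cO_{S'})=\fb^n$, and $\fc\fb^n$ is generated by $\mathfrak d:=f_*(\fc\fb^n)\subset\cO_S$. The ideal $\mathfrak d$ defines the image of $V(\fc\fb^n)$, so it is stable and vertical. By the universal property, $\Bl_\fc S'=\Bl_{\fb\mathfrak d}S$.
\end{proof}

We use hypothesis $\HE$ only in the following form.

\begin{Lem}\label{Lem:E}
Suppose $\HE$ holds for $k$. Let $P$ be a smooth integral quasi-projective $k$-scheme with an action of a split solvable group. Let $\rho$ be a function such that $\{\rho\ne0\}$ is the orbit of a rational point, and let $\fc$ be a stable ideal containing a power of $\rho$.

There is an equivariant projective morphism $f:Y\to P$ such that
\begin{enumerate}
\item $Y$ is smooth and integral, $\fc\cO_Y$ is invertible, and $f$ is an isomorphism over $\{\rho\neq0\}$;
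\item some effective divisor $E=\sum e_iE_i$, whose prime components $E_i$ are stable and lie in $\{\rho=0\}$, has $\cO_Y(-E)$ ample over $P$;
\item $f$ is the blowing up of a stable ideal containing a power of $\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply $\HE$ to $\Bl_\fc P$. The open set over which $f$ is an isomorphism is non-empty and stable, so it contains the dense orbit. Choose an effective ample divisor $H$ on $Y$ with no exceptional component, and put $E=f^*f_*H-H$. It is effective and exceptional. Its components are components of $\{\rho=0\}$, and they are stable because the group is geometrically integral. Finally, $Y$ is the blowing up of $f_*\cO_Y(-mE)$ for $m\gg0$.
\end{proof}

The next lemma turns equivariant principalization into resolution. Let $\Lambda_0$ be $\Lambda$ or $k[\rho]$, and let $\pi\in\Lambda_0$. Let $\fp=\langle F_1,\dots,F_l\rangle$ be a prime ideal of height $r\geq1$ in $\Lambda_0[x_1,\dots,x_n]$ with $\pi\notin\fp$. Consider the matrix
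\[
\Big(\ \frac{\partial F_i}{\partial x_j}\ \Big|\ F_i\ \Big).
\]
Let $\fj$ be generated by its $r\times r$ minors that avoid the last column, and $\mathfrak h$ by those that involve it. Put
\begin{equation}\label{eq:tube}
\fa(\fp,\pi):=\mathfrak h+\pi\fj+\pi\fp+\langle\pi^2\rangle .
\end{equation}

\begin{Lem}\label{Lem:tube}
The ideal $\fa(\fp,\pi)$ is stable under the action $x\mapsto x+\pi s$ of $\Ga^n$.

Let $V'$ be the blowing up of $\IA^n_{\Lambda_0}$ along an ideal that is stable under this action and contains a power of $\pi$. Suppose that $V'$ is regular and that $\fa(\fp,\pi)$ is invertible on it. Let $C'\subset V'$ be the strict transform of $V(\fp)$, and let $\xi\in C'$ be a point with $\pi\in\fj\cO_{C',\xi}$. Then:
\begin{enumerate}
\item $C'$ is regular at $\xi$.
\item If $g_1,\dots,g_t$ are part of a regular system of parameters of $\cO_{V',\xi}$ and are local equations of stable divisors, then their images are part of a regular system of parameters of $\cO_{C',\xi}$.
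\end{enumerate}
\end{Lem}

\begin{proof}
The substitution $x\mapsto x+\pi s$ changes every polynomial by a multiple of $\pi$. Modulo $\pi^2$, it adds to the last column $\pi$ times a combination of the others. So it changes a generator of $\mathfrak h$ by an element of $\pi\fj+\pi\fp+\langle\pi^2\rangle$, and the other generators of \eqref{eq:tube} by multiples of $\pi^2$.

Let $(R,\fm)$ be the local ring $\cO_{V',\xi}$. The image of $\fa(\fp,\pi)$ in the domain $\cO_{C',\xi}$ is $\pi\fj\cO_{C',\xi}\neq0$. As $\fa(\fp,\pi)R$ is principal, it is generated by $\pi\delta$ for one of the minors $\delta$ generating $\fj$. We may assume $\delta=\det(\partial F_i/\partial x_j)_{i,j\le r}$. Let $\Phi_j$ be this determinant with its $j$-th column replaced by $(F_1,\dots,F_r)$, and put
\[
w_j:=\Phi_j/(\pi\delta)\in R,\qquad 1\le j\le r.
\]
The action lifts to $V'$, so the $D_i:=\pi\,\partial/\partial x_i$ are derivations of $R$. Modulo $\fp$ we have $\Phi_j\equiv0$, and $(\partial\Phi_j/\partial x_i)_{i,j\le r}$ is $\delta$ times the identity matrix. Since $\pi\delta\notin\fp$, the $w_j$ vanish on $C'$, and $(D_iw_j)_{i,j\le r}$ restricts to the identity matrix on $C'$.

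A derivation maps $\fm^2$ into $\fm$. Therefore the $w_j$ are independent in $\fm/\fm^2$, and they generate a prime of height $r$ with regular quotient. It is contained in the prime of $C'$, which also has height $r$. This proves (1). In (2) we have $D_ig_j\in\langle g_j\rangle\subset\fm$, so the $w_j$ and $g_j$ together are independent in $\fm/\fm^2$.
\end{proof}

\section{Reduction to Ideals Containing a Root of $\varpi$}\label{sec:red}

We first deduce Theorem~\ref{Main:DVR} from a special case of principalization.

\begin{Hypothesis}\label{Hyp}
Hypothesis $\HE$ holds for $k$, and $S$ is a regular $G$-scheme with a function $\tau$ and a unit $u$ such that
\[
\varpi=\tau^8u .
\]
The group $G$ acts on $\tau$ through a character $\chi$.
\end{Hypothesis}

\begin{Claim}\label{Claim}
Under Hypothesis~\ref{Hyp}, every stable ideal $\fa$ that contains $\tau$ is resolved by some ideal.
\end{Claim}

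The claim is proved in sections~\ref{sec:I}--\ref{sec:III}.

\begin{Prop}\label{Prop:iterate}
Suppose Claim~\ref{Claim} is true. Under Hypothesis~\ref{Hyp}, every stable vertical ideal $\fa$ is resolved by some ideal.
\end{Prop}

\begin{proof}
We use induction on an integer $m\ge1$ with $\tau^m\in\fa$. The case $m=1$ is the claim. In general, the claim gives a regular blowing up $S'$ on which $\fc:=\langle\fa,\tau\rangle\cO_{S'}$ is invertible. Then $S'$ satisfies Hypothesis~\ref{Hyp}, and $\fa':=\fc^{-1}\fa\cO_{S'}$ is a stable ideal. At each point, $\fc$ is generated by $\tau$ or by an element of $\fa$. In the first case $\tau^{m-1}\in\fa'$, and in the second $\fa'$ is the unit ideal. We conclude by induction and Lemma~\ref{Lem:compose}.
\end{proof}

To introduce $\tau$ and to remove it afterwards, we use the regular schemes
\[
R_N:=\Spec\Lambda[\tau,u^{\pm1}]/\langle\varpi-\tau^Nu\rangle .
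\]
The group $\Gm$ acts on $R_N$ by the grading $\deg\tau=1$, $\deg u=-N$. We write $B=B_+\oplus B_-$ for the decomposition of a graded ring into even and odd parts. Then $\cO(R_{2N})_+=\cO(R_N)$.

\begin{Lem}\label{Lem:halve}
Let $T$ be a $G$-scheme and $\fa\subset\cO_T$ a stable vertical ideal. If $\fa$ is resolved by an ideal on the $(G\times\Gm)$-scheme $T\times R_{2N}$, then it is resolved by an ideal on $T\times R_N$.
\end{Lem}

\begin{proof}
Let $\fb$ resolve $\fa$, and let $S$ be its blowing up. It is covered by $\Gm$-stable affine charts $\Spec B$. Let $\ff$ be the ideal of the fixed scheme of $\mu_2\subset\Gm$. In each chart it is generated by $B_-$. It is stable and contains $\tau$.

Localize a chart at a prime $\fq$ of $B_+$. If $B_-^2\not\subset\fq$, then $B_-$ contains a unit $y$, so $B_-=yB_+$ and $\ff=B$. Otherwise $B$ is local with maximal ideal $\fm=\fq\oplus B_-$, and it has a regular system of parameters consisting of even and odd elements. Since $(\fm/\fm^2)_-=B_-/\fq B_-$, the odd ones generate $B_-$ over $B_+$, and hence generate $\ff$. Thus $V(\ff)$ is regular.

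Blow up $\ff$. The result is regular, and in a chart $B[\ff/y]$ with $y$ odd, every odd element is a multiple of $y$. By Lemma~\ref{Lem:compose} we may therefore assume that $\ff$ is invertible. Then, in both cases above,
\begin{equation}\label{eq:free}
B=B_+\oplus yB_+
\end{equation}
with $y$ a non-zerodivisor. So $B$ is faithfully flat over $B_+$. It follows that $B_+$ is regular and that $\fa B_+$ is invertible.

The algebra $\bigoplus_j(\fb^j)_+$ is finitely generated over $\cO_{T\times R_N}$. Hence its $\Proj$ is the blowing up of the stable vertical ideal $(\fb^m)_+$ for a suitable $m$. It is covered by the $\Spec B_+$, where $B$ runs over the charts of $S$ given by homogeneous local generators of $\fb$. Therefore $(\fb^m)_+$ resolves $\fa$.
\end{proof}

The proof uses only gradings, so it is valid for $p=2$ as well.

\begin{Thm}\label{Thm:principal}
Suppose Claim~\ref{Claim} is true and $\HE$ holds for $k$. Let $T$ be a $G$-scheme that is smooth over $\Lambda$. Then every stable vertical ideal of $\cO_T$ is resolved by some ideal.
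\end{Thm}

\begin{proof}
The scheme $T\times R_8$ satisfies Hypothesis~\ref{Hyp} for $G\times\Gm$. Apply Proposition~\ref{Prop:iterate}, and then Lemma~\ref{Lem:halve} three times. Since $R_1$ is a $\Gm$-torsor over $\Lambda$, the resulting ideal descends to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main:DVR} (modulo Claim~\ref{Claim})]
Embed $X$ with positive codimension in $\mathbb P^{n-1}_\Lambda$, and let $C\subset\IA^n_\Lambda$ be the corresponding $\Gm$-torsor over $X$. Let $\fp$ be the ideal of the closure of $C$, and choose homogeneous generators $F_i$. The generic fiber of $C$ is smooth, so $\fj\cO_C$ contains some $\pi=\varpi^M$.

Let $G=\Ga^n\rtimes\Gm$ act on $\IA^n_\Lambda$ by $x\mapsto\lambda x+\pi s$. The ideal $\fa(\fp,\pi)$ is stable and vertical. By Theorem~\ref{Thm:principal} it is resolved by some $\fb$, and by Lemma~\ref{Lem:tube}(1) the blowing up of $C$ along $\fb\cO_C$ is regular. This ideal is $\Gm$-stable, so it descends to the required ideal on $X$.
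\end{proof}

\section{Ideals Containing a Root I: Passing to Characteristic $p$}\label{sec:I}

Let $S,\tau,u$ be as in Hypothesis~\ref{Hyp}. For a scheme or formal scheme over $S$, an index $n$ denotes reduction modulo $\tau^n$. Note that $S_n$ is a $k$-scheme for $n\le8$.

\begin{Def}\label{Def:moderate}
(1) A \emph{presentation} of an affine open set $U=\Spec A\subset S$ consists of an \'etale algebra $\tA$ over a polynomial ring $\Lambda[z_1,\dots,z_d]$, and elements $\tau,u\in\tA$ mapping to $\tau,u\in A$, such that
\[
A=\tA/\langle\varpi-\tau^8u\rangle .
\]
We put $U^\flat=\Spec(\tA/\varpi)$. The schemes $U$ and $U^\flat$ agree modulo $\tau^8$.

(2) A projective morphism $Y_6\to S_6$ is a \emph{moderate modification} if $S_6$ is covered by open sets $U$ with presentations, over which $Y_6$ is the reduction of a proper morphism $Y^\flat\to U^\flat$ such that
\begin{enumerate}
\item[(a)] $Y^\flat$ is smooth over $k$, and $\tau$ is a non-zerodivisor on $Y^\flat$ and $U^\flat$;
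\item[(b)] $Y^\flat\to U^\flat$ is an isomorphism over $\{\tau\neq0\}$;
\item[(c)] for every vector field $\partial$ on $U^\flat$, the field $\tau^2\partial$ lifts to $Y^\flat$.
\end{enumerate}
\end{Def}

The varieties $U^\flat$ have no reason to glue. The next proof replaces them by one larger variety.

\begin{Prop}\label{Prop:charp}
Assume Hypothesis~\ref{Hyp} with $S$ quasi-affine, and let $\fa\ni\tau$ be a stable ideal. There exist an equivariant moderate modification $Y_6\to S_6$, invertible sheaves $L_i$ with maps $L_i\to\cO_{Y_6}$, and integers $e_i\ge0$ such that
\begin{enumerate}
\item $\fa\cO_{Y_6}$ is locally principal;
\item the image of each $L_i$ is a stable ideal containing $\tau^2$;
\item $\bigotimes L_i^{e_i}$ is ample over $S_6$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step 1: a variety with a dense orbit.}
Every finite subset of $\Gamma(S,\cO_S)$ lies in a finitely generated $G$-submodule, and such a submodule is free over $\Lambda$. So there is an equivariant immersion of $S$ into a representation $V=\Spec\Lambda[x_1,\dots,x_n]$, on which $\tau$ and $u$ are linear functions. Let $\overline S$ be the closure of $S$, and let $I\subset k[x]$ be the ideal of $\overline S_k\cap V(\tau^2)$. It is $G_k$-stable.

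The split solvable group $G':=V_k\rtimes(G_k\times\Gm)$ acts on $V_k\times\IA^1$ by
\[
(s,g,\lambda)\cdot(x,\rho)=(gx+\rho s,\ \lambda\rho).
\]
It preserves the ideals $\langle I,\rho\rangle$ and $\langle\rho\rangle$, so it acts on the dilatation
\[
\overline P:=\Spec k[x,\rho][I/\rho].
\]
Let $P$ be obtained from $\overline P$ by removing those points of $\{\rho=0\}$ at which $x\notin S$ or $\tau^2/\rho=0$. At points of $\{\rho=0\}$ we have $\tau=0$, so the action sends $x$ to $gx$ and multiplies $\tau^2/\rho$ by $\chi(g)^2/\lambda$. Hence $P$ is a stable open set. Its subset $\{\rho\neq0\}=V_k\times\Gm$ is a single orbit.

\smallskip
\emph{Step 2: slices.}
Let $\xi$ be a closed point of $S_1$, and let $\fm$ be the maximal ideal of $\cO_{V,\xi}$. The function $\varpi-\tau^8u$ vanishes on $S$ and is congruent to $\varpi$ modulo $\fm^2$. As $S$ is regular, its ideal at $\xi$ has generators
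\[
\varpi-\tau^8u,\ f_1,\dots,f_r
\]
such that $\varpi,f_1,\dots,f_r$ are part of a regular system of parameters. Since $k$ is perfect, $V(f_1,\dots,f_r)$ is smooth over $\Lambda$ at $\xi$. In a small affine neighborhood $V^\circ$ of $\xi$, it gives a presentation of $U=S\cap V^\circ$. The schemes $U^\flat$ and $S$ have the same dimension at $\xi$ and agree modulo $\tau$. So we may assume that $U^\flat$ is integral and that $\tau\neq0$ on it.

Put $f_0:=\tau^2$. On $V^\circ_k$, the ideal $I$ is generated by the regular sequence $f_1,\dots,f_r,f_0$. Hence $\overline P$ is given over $V^\circ_k$ by the equations
\[
f_i=\rho w_i,\qquad 0\le i\le r .
\]
At a point of $P$ with $\rho=0$, their differentials are $-w_0\,d\rho$ and $df_i-w_i\,d\rho$ for $i\geq1$. They are independent, since $w_0\ne0$. Thus $P$ is smooth. Setting $\rho=\tau^2$ identifies $U^\flat$ with the slice
\[
\{w_0=1,\ w_1=\dots=w_r=0\}\subset P .
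\]
The Lie algebra of $G'$ provides the vector fields $\rho\,\partial/\partial x_j$ and $\rho\,\partial/\partial\rho$, and
\begin{equation}\label{eq:fields}
\rho\frac{\partial w_i}{\partial x_j}=\frac{\partial f_i}{\partial x_j},\qquad \rho\frac{\partial w_i}{\partial\rho}=-w_i .
\end{equation}
So these fields span the normal space of the slice at $\xi$. After shrinking $V^\circ$, the action map $G'\times U^\flat\to P$ is therefore smooth.

\smallskip
\emph{Step 3: the slices glue modulo $\tau^6$.}
Let $f\in I$ and let $\tilde f\in\Lambda[x]$ be a lift. Its restriction to $S$ is divisible by $\tau^2$. As $\varpi=\tau^8u$, the class of $\tilde f/\tau^2$ modulo $\tau^6$ depends only on $f$. If we write $f=\sum_{i=0}^r h_if_i$ on $V_k^\circ$, this class is $h_0$, which is also the restriction of $f/\rho$ to the slice. So the reductions of the slices glue to the morphism
\[
\iota:S_6\to P,\qquad \iota^*x=x,\quad \iota^*\rho=\tau^2,\quad \iota^*(f/\rho)=\tilde f/\tau^2 .
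\]
These formulas show that $\iota$ is equivariant for $g\mapsto(0,g,\chi(g)^2)$.

\smallskip
\emph{Step 4: resolution.}
Let $\fa_V\subset k[x]$ be the ideal of the closure of $V(\fa)$ in $V_k$. Then $\fc:=\langle\fa_V,\rho\rangle\cO_P$ is $G'$-stable, and it pulls back under $\iota$ to $\fa\cO_{S_6}$. Take $Y\to P$ and $E=\sum e_iE_i$ as in Lemma~\ref{Lem:E}. Put $Y_6:=Y\times_PS_6$, and let $L_i$ be the pullback of $\cO_Y(-E_i)$. Properties (1)--(3) are clear.

It remains to check (a)--(c) for $Y^\flat:=Y\times_PU^\flat$. By equivariance, $G'\times Y^\flat\to Y$ is a base change of $G'\times U^\flat\to P$, so it is smooth. This gives (a), and (b) follows from Lemma~\ref{Lem:E}(1).

For (c), write $\partial$ as the restriction of a vector field $\sum a_j\,\partial/\partial x_j$ on $V^\circ_k$. Put $b=\sum a_j\,\partial f_0/\partial x_j$ and
\[
D:=\sum_j a_j\,\rho\frac{\partial}{\partial x_j}+b\,\rho\frac{\partial}{\partial\rho}.
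\]
This is a combination of fields coming from $G'$, so it lifts to $Y$ over $V_k^\circ$. By \eqref{eq:fields}, every $Dw_i$ vanishes on the slice. Hence $D$ preserves the ideal of $U^\flat$, and its lift preserves the ideal of $Y^\flat$. On $U^\flat$ it restricts to $\tau^2\partial$.
\end{proof}

\section{Ideals Containing a Root II: Lifting the Modification}\label{sec:II}

This section uses neither $\HE$ nor the group. By a \emph{test scheme} we mean a Noetherian $\tau$-adic formal scheme over $S$ on which $\tau$ is a non-zerodivisor.

\begin{Thm}\label{Thm:lift}
Let $Y_6\to S_6$ be a moderate modification. There is a regular test scheme $\fY$, with an $S$-isomorphism $\fY_4\cong Y_4$, that has the following properties.
\begin{enumerate}
\item If $\fT$ is a test scheme, every $S$-morphism $\fT_6\to Y_6$ agrees modulo $\tau^4$ with an $S$-morphism $\fT\to\fY$.
\item Two $S$-morphisms $\fT\to\fY$ that agree modulo $\tau^4$ are equal.
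\item Locally, $\fY_4\cong Y_4$ extends to an $S$-isomorphism $\fY_6\cong Y_6$.
\item The modules $\Omega_{\fY_n/S_n}$ are killed by $\tau^2$, for all $n$.
\item The local ring of $\fY$ at a closed point has the same dimension as the local ring of $S$ at its image.
\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Step 1: local lifts.}
Fix a presentation $\tA$ and a morphism $Y^\flat\to U^\flat$ as in Definition~\ref{Def:moderate}. Let $\Spec B^\flat\subset Y^\flat$ be an affine open set that is \'etale over $k[y_1,\dots,y_d]$. Let $\tB$ be its $\varpi$-adically complete lift, formally \'etale over $\Lambda[y]$. As $\tA$ is smooth, the map $\tA\to B^\flat$ lifts to $\tA\to\tB$. Let $B$ be the $\tau$-adic completion of $\tB/\langle\varpi-\tau^8u\rangle$. It is an $A$-algebra, and $B/\tau^8=B^\flat/\tau^8$.

At a maximal ideal containing $\tau$, the ring $\tB$ is regular of dimension $d+1$, and $\varpi-\tau^8u$ is a regular parameter. So $B$ is regular, of dimension $d$ at each maximal ideal. Since $B/\tau$ has dimension $d-1$, the element $\tau$ is a non-zerodivisor.

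Let $J=(\partial z_i/\partial y_j)$, a matrix over $\tB$. By (c), the entries of $\tau^2J^{-1}$, computed modulo $\varpi$, lie in $B^\flat$. Hence there is a matrix $M$ over $\tB$ with
\begin{equation}\label{eq:JM}
JM\equiv MJ\equiv\tau^2\cdot\mathrm{Id}\mod\varpi .
\end{equation}
In $B$ we have $\varpi=\tau^8u$, so $JM$ and $MJ$ are $\tau^2$ times invertible matrices. As $J$ presents the relative differentials, (4) and (5) hold for $\Spf B$.

\smallskip
\emph{Step 2: Newton's method.}
We prove (1) and (2) for $\Spf B$, arguing as in \cite{El}. Let $C$ be a $\tau$-adically complete $A$-algebra without $\tau$-torsion, and let $\alpha:\tA\to C$ be the structure map. Let $\beta:\tB\to C$ be a $\Lambda$-homomorphism whose restriction to $\tA$ is congruent to $\alpha$ modulo $\tau^4$. By \eqref{eq:JM}, the matrix $\beta(J)$ is invertible over $C[1/\tau]$, and $\tau^2\beta(J)^{-1}$ has entries in $C$.

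For $m\ge1$ and $\varepsilon\in(\tau^mC)^d$, formal \'etaleness gives a unique homomorphism $\beta'\equiv\beta$ modulo $\tau^m$ with $\beta'(y)=\beta(y)+\varepsilon$. It satisfies
\begin{equation}\label{eq:Taylor}
\beta'(z)\equiv\beta(z)+\beta(J)\varepsilon\mod\tau^{2m}.
\end{equation}

Now let an $A$-homomorphism $B/\tau^6\to C/\tau^6$ be given. By formal smoothness it lifts to some $\beta:\tB\to C$, and $\beta(z)\equiv\alpha(z)$ modulo $\tau^m$ with $m=6$. Take
\[
\varepsilon=\beta(J)^{-1}\big(\alpha(z)-\beta(z)\big)\in(\tau^{m-2}C)^d .
\]
By \eqref{eq:Taylor}, $\beta'(z)\equiv\alpha(z)$ modulo $\tau^{2m-4}$, and $2m-4>m$. Repeating this, we obtain a limit $\beta_\infty\equiv\beta$ modulo $\tau^4$ with $\beta_\infty(z)=\alpha(z)$. Since $\tA$ is \'etale over $\Lambda[z]$, the restriction of $\beta_\infty$ to $\tA$ is $\alpha$. So $\beta_\infty$ induces an $A$-homomorphism $B\to C$.

Suppose next that two $A$-homomorphisms $\beta,\beta':B\to C$ agree modulo $\tau^m$ with $m\ge4$. Put $\varepsilon=\beta'(y)-\beta(y)$. Then \eqref{eq:Taylor} gives $\beta(J)\varepsilon\equiv0$ modulo $\tau^{2m}$, so $\varepsilon\equiv0$ modulo $\tau^{2m-2}$. Thus $\beta$ and $\beta'$ agree modulo $\tau^{m+1}$, and by induction they are equal. By this uniqueness, (1) and (2) pass from affine test schemes to arbitrary ones.

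\smallskip
\emph{Step 3: gluing.}
Cover $Y_6$ by open sets $W_i=\Spec(B_i/\tau^6)$ as above. Apply (1) to the identity of $W_i\cap W_j$. This gives morphisms between the corresponding open parts of $\Spf B_i$ and $\Spf B_j$, equal to the identity modulo $\tau^4$. By (2), they are isomorphisms and satisfy the cocycle condition. The glued formal scheme $\fY$ has properties (1)--(5).
\end{proof}

\section{Ideals Containing a Root III: Finding the Center}\label{sec:III}

It remains to show that $\fY$ is the completion of a blowing up of $S$ itself.

\begin{Lem}\label{Lem:invertible}
Let $\fT$ be a test scheme and $\fc\subset\cO_\fT$ an ideal containing $\tau^2$. If $\fc$ is locally principal modulo $\tau^4$, then it is invertible, generated by any lift of a local generator.
\end{Lem}

\begin{proof}
Locally $\fc=\langle g,\tau^4\rangle$ and $\tau^2=ag+b\tau^4$. As $1-b\tau^2$ is a unit, $g$ divides $\tau^2$.
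\end{proof}

\begin{proof}[Proof of Claim~\ref{Claim}]
The $\Gm$-torsor of a linearized ample sheaf on $S$ is quasi-affine, and it satisfies Hypothesis~\ref{Hyp} for $G\times\Gm$. An ideal resolving $\fa$ on it descends to $S$. So we may assume that $S$ is quasi-affine.

Take $Y_6$, $L_i$, $e_i$ from Proposition~\ref{Prop:charp} and $\fY$ from Theorem~\ref{Thm:lift}. Let $\cE_i\subset\cO_\fY$ be the preimage of the image of $L_i$ in $\cO_{Y_4}$. By Lemma~\ref{Lem:invertible}, the ideals $\fa\cO_\fY$ and $\cE_i$ are invertible. Since $\tau^4\in\tau\cE_i$, we get a surjection $L_i|_{Y_1}\to\cE_i/\tau\cE_i$ of invertible sheaves on $Y_1$, which must be an isomorphism. Hence $\cE:=\prod\cE_i^{e_i}$ restricts to a relatively ample sheaf on $Y_1$.

The ideal $\cE^m$ contains a power of $\tau$, so it defines a proper $S$-scheme. Let $\fb_m\subset\cO_S$ be the ideal of its scheme-theoretic image. It is vertical. We show that it resolves $\fa$ for suitable $m$.

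\smallskip
\emph{Stability.}
Regard the completed product $G\times\fY$ as a test scheme, through the action $G\times S\to S$. By Theorem~\ref{Thm:lift}(3), the action on $Y_6$ locally gives $S$-morphisms $G\times\fY_6\to Y_6$. By (1) and (2), they yield one $S$-morphism $G\times\fY\to\fY$, which reduces to the action modulo $\tau^4$. The pullbacks of $\cE_i$ under this morphism and under the projection both contain $\tau^2$ and agree modulo $\tau^4$. So they are equal. Thus $G\times V(\cE^m)$ maps into $V(\cE^m)$, and $\fb_m$ is stable.

\smallskip
\emph{The blowing up.}
Let $\Spec A\subset S$ be an affine open set, and let $\hA$ be the $\tau$-adic completion of $A$. It is regular. By Grothendieck's existence theorem (\cite{EGA} III, 5.1.4 and 5.4.5), the part of $\fY$ over $A$ is the completion of a projective morphism $f:W\to\Spec\hA$, and $\cE$ comes from an ample invertible ideal $\cE_W$. The closed points of $W$ lie in $\{\tau=0\}$, so $W$ is regular and $\tau$ is a non-zerodivisor on it.

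By Theorem~\ref{Thm:lift}(4) and Krull's intersection theorem, $\tau^2$ kills $\Omega_{W/\hA}$. So $f$ is unramified, hence finite, over $\{\tau\ne0\}$. In particular each component of $W$ is generically finite over its image. By Theorem~\ref{Thm:lift}(5) and the dimension inequality, this image is a component of $\Spec\hA$.

Every component of $\Spec\hA$ contains a generic point $\eta$ of $\{\tau=0\}$. On a variety $U^\flat$ containing it, $\eta$ has codimension one, so $Y^\flat\to U^\flat$ is an isomorphism over $\eta$. Therefore the fiber $f^{-1}(\eta)$ is $\Spec\kappa(\eta)$. Over the discrete valuation ring $\hA_\eta$, the proper morphism $f$ is then finite, and a closed immersion by Nakayama's lemma. Being dominant, it is an isomorphism there. This shows that $f$ is birational, so $f_*\cO_W=\hA$.

It follows that $f_*\cE_W^m=\fb_m\hA$ and $W=\Proj\bigoplus_m\fb_m\hA$. For sufficiently divisible $m$, this is the blowing up of $\fb_m\hA$. Choose one $m$ for a finite affine cover of $S$. Then $\Bl_{\fb_m}S$ equals $S$ outside $\{\tau=0\}$, and its completion along $\{\tau=0\}$ is $\fY$. So it is regular, and $\fa$ is invertible on it.
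\end{proof}

This completes the proof of Theorem~\ref{Main:DVR}.

\section{The Global Case, Normal Crossings and an Example}\label{sec:last}

For Theorem~\ref{Main:Z} we also need to treat components of characteristic $p$. For them no lifting is required.

\begin{Prop}\label{Prop:field}
Suppose $\HE$ holds for $k$. Every integral quasi-projective $k$-scheme $X$ has a projective resolution that is an isomorphism over its regular locus.
\end{Prop}

\begin{proof}
Let $C\subset\IA^n_k$ be the $\Gm$-torsor given by a projective embedding of positive codimension. Let $\fp\subset k[\rho][x]$ be the ideal of the closure of $C\times\IA^1$, with homogeneous generators in $k[x]$. The group $\Ga^n\rtimes\Gm^2$ acts by $(x,\rho)\mapsto(\mu x+\rho s,\lambda\rho)$ and preserves $\fa(\fp,\rho)$. Lemma~\ref{Lem:E} gives a stable ideal $\fb$, containing a power of $\rho$, whose blowing up is smooth and makes $\fa(\fp,\rho)$ invertible.

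On $C\times\IA^1$ we have $\fa(\fp,\rho)=\rho\langle\fj,\rho\rangle$. So the strict transform of $C\times\IA^1$ is obtained by blowing up first $\langle\fj,\rho\rangle$ and then $\fb$. In the first blowing up, let $C_1$ be the open set on which $\fj$ and $\rho$ generate the same ideal. By Lemma~\ref{Lem:tube}(1), the blowing up of $C_1$ along $\fb$ is regular.

The ideal $\fj\cO_C$ descends to an ideal on $X$ whose zero set is the singular locus. Let $X_1$ be its blowing up. Then $C_1$ is the scheme of generators of the invertible ideal $\fj$ on $C\times_XX_1$, so it is a $\Gm^2$-torsor over $X_1$. Hence $\fb\cO_{C_1}$ descends to an ideal on $X_1$ with regular blowing up. Over the regular locus of $X$, the function $\rho$ is a unit on $C_1$, so nothing is blown up there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main:Z}]
Passing to the irreducible components and using Chow's lemma, we may assume that $X$ is integral and quasi-projective. By Proposition~\ref{Prop:field} we may assume that it is flat over $\IZ$. By \cite{Hi}, the scheme $X_\IQ$ is resolved by blowing up a subscheme supported in its singular locus. After blowing up the closure of this subscheme, $X$ is smooth over some $\IZ[1/n]$.

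For each prime $p$ dividing $n$, Theorem~\ref{Main:DVR} over $\IZ_{(p)}$ gives a closed subscheme of $X$ supported in the fiber over $p$. These subschemes are disjoint, and the blowing up of their union is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main:snc}]
Say that a regular scheme is \emph{monomial} if, at each closed point of its special fiber, $\varpi$ is a unit times a monomial in a regular system of parameters. We follow this property through the proof of Theorem~\ref{Main:DVR}.

Under $\HEnc$, the set $\{\rho=0\}\subset Y$ in the proof of Proposition~\ref{Prop:charp} is a simple normal crossing divisor. Since $G'\times Y^\flat\to Y$ is smooth, $\tau^2$ is locally a unit times a monomial in regular parameters of $Y^\flat$. Lifts of these are regular parameters of $\fY$, and by Lemma~\ref{Lem:invertible} the same monomial generates $\langle\tau^2\rangle$ there. So the blowing ups in Claim~\ref{Claim} and Proposition~\ref{Prop:iterate} are monomial.

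In Lemma~\ref{Lem:halve}, the components of the special fiber are $\Gm$-stable. At a point of $V(\ff)$, their equations can thus be included among the even and odd parameters. So blowing up $\ff$ preserves the property.

Now consider \eqref{eq:free}, where $y$ is a unit or the equation of a component. The other components have even equations $g_1,\dots,g_t$. If $y$ is a unit, then $B_+/\langle g\rangle$ is regular by flat descent from $B/\langle g\rangle$. If not, then $B_+/\langle g,y^2\rangle=B/\langle g,y\rangle$ is regular, and the exponent of $y$ in $\varpi$ is even, because $B$ has no odd unit. In both cases $B_+$ is monomial.

Thus the blowing up in Theorem~\ref{Thm:principal} is monomial. The components of its special fiber are $G$-stable, so Lemma~\ref{Lem:tube}(2) gives the same property for the blowing up of $C$. It descends along the $\Gm$-torsor to $X'$.
\end{proof}

The following example shows why Theorem~\ref{Thm:lift} needs a bound such as condition (c) of Definition~\ref{Def:moderate}.

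\begin{Ex}\label{Ex:deep}
Let $S=\Spec\IZ_p[x,\tau]/\langle p-\tau^8\rangle$, with $S^\flat=\Spec\IF_p[x,\tau]$. Blow up $S^\flat$ nine times, each time at the point where the strict transform of $\{x=0\}$ meets $\{\tau=0\}$. To imitate this on $S$ one has to choose a lift of $x$. The lifts $x$ and $x+p$ give the same first eight blowing ups. But the ninth center is $x/\tau^8=0$ for the first lift and $x/\tau^8=-1$ for the second. Here $\tau^2\,\partial/\partial x$ lifts to the first two blowing ups only.
\end{Ex}

\begin{Rk}
Any single modification satisfying (a) and (b) also satisfies (c) with some exponent in place of $2$, and one could adapt the order of the root $\tau$ to it. However, Proposition~\ref{Prop:iterate} gains only one factor $\tau$ at each step. If the order of the root had to grow from step to step, these gains might never add up to a given power of $\varpi$. Equivariance makes the exponent uniform. It also keeps the slices in Proposition~\ref{Prop:charp} and the strict transform in Lemma~\ref{Lem:tube} regular. These are the points at which a non-equivariant resolution in characteristic $p$ does not suffice for our argument.
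\end{Rk}

\end{document}
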